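\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\eqp}{\stackrel{\log}{=}}
\newcommand{\gep}{\stackrel{\log}{\ge}}
\newcommand{\lep}{\stackrel{\log}{\le}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\title{Sharp Barriers to Scaling Algorithmic Information:\\
The Extension Profile of a Flag over a Prime Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $m$ we give an explicit tuple of $m$ strings and determine, with logarithmic precision, all the ways in which a condition can change its Kolmogorov complexities.
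The tuple comes from a typical complete flag $F$ in the $m$-dimensional projective space over a prime field $\FF_p$: the string $x_i$ is the flag with its $i$-th subspace erased.
The answer shows that the barrier to halving found by Romashchenko in the plane becomes arbitrarily high as the dimension grows.
A condition that preserves a fraction $\epsilon$ of each quantity $C(F|x_i)$ must preserve a fraction $1-\frac1{(m+1)\epsilon}$ of $C(F)$.
The main ingredient is a Szemer\'edi--Trotter theorem for complete flags, sharp over prime fields up to polylogarithmic factors, which extends the planar theorem of Lewko and of Miao and Xie to all dimensions.
As an application, we find the exact trade-off between communication and key length for $m$-party secret key agreement on these inputs, for communication up to $(1-\epsilon)\log p$.
Prime fields and fields of square order turn out to differ by an unbounded factor.
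\end{abstract}

\section{Introduction}

The Kolmogorov complexity $C(x)$ of a string $x$ is the length of a shortest program that prints $x$.
The conditional complexity $C(x|z)$ is defined in the same way for programs that receive $z$ as input; see \cite{suv} for background.
The complexities of all subtuples of $(x_1,\ldots,x_m)$ form its \emph{complexity profile}.
Two tuples with the same profile may react very differently to a condition $z$.
These reactions are recorded in the \emph{extension profile} \cite{cmrsv,mr}, the set of all conditional profiles that can be obtained by varying $z$.
It tells us, for example, how much of the information shared by the strings can be extracted from them.

Our starting point is the paper of Romashchenko \cite{rom}, which discusses the following questions.

\begin{question}\label{q:scale}
Given a tuple and $\lambda\in(0,1)$, is there a condition $z$ that multiplies all its information quantities by $\lambda$?
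\end{question}

\begin{question}\label{q:profile}
What is the extension profile of a given tuple?
\end{question}

Question~\ref{q:scale} is due to Shen \cite{27open}.
It is shown in \cite{rom} that the answer is negative for $\lambda=1/2$ and a very natural example, a point and a line through it in the projective plane over a prime field.
In this paper we answer Question~\ref{q:profile} completely for the analogue of this example in every dimension.
We obtain explicit tuples for which scaling fails by an arbitrarily large margin.

\subsection{Random and explicit constructions}
\label{sec:known}

For a typical edge of a bipartite graph, both questions are about dense subgraphs.
Suppose that the graph has about $q^2$ vertices in each part and degree about $q$.
Take $q$ vertices in each part, and write the largest possible average degree of the induced subgraph as $q^{1/2-\delta}$.
Halving is impossible as soon as $\delta$ is a positive constant.

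Razenshteyn \cite{raz} showed that random graphs have $\delta=1/2-o(1)$, the largest possible value.
The incidence graph of the projective plane over $\FF_q$ was brought into this subject by Muchnik \cite{muchnik}.
It has $\delta=0$ when $q$ is a square \cite{cmrsv}.
For prime $q$, Bourgain, Katz and Tao \cite{bkt} proved that $\delta>0$, and \cite{rom} uses the bound $\delta\ge1/30$ of Stevens and de Zeeuw \cite{sdz}.
Recently Lewko \cite{lewko} and, independently, Miao and Xie \cite{mx} proved the Szemer\'edi--Trotter theorem over prime fields.
It gives the exact value $\delta=1/6$, so nothing more can be gained from the plane.

Romashchenko asks for other explicit constructions that come closer to random ones.
We allow the number $m$ of strings to grow, so that the graph becomes an $m$-partite hypergraph, and reach $\delta\ge1/2-2/m$.
We do not improve the value $1/6$ for two strings.

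\subsection{The main construction}

Fix $m\ge1$. A (complete) \emph{flag} in the projective space $\PP^m$ over a field $\KK$ is a chain
\[
F=(F_1\subset F_2\subset\dots\subset F_m)
\]
of linear subspaces of $\KK^{m+1}$ with $\dim F_i=i$.
Thus $F_1$ is a projective point, $F_2$ is a line through it, and so on.
Let $x_i$ be the flag $F$ with $F_i$ erased.
We call $x_i$ the \emph{$i$-panel} of $F$, and say that a panel contains the flags that complete it.
Any two of the panels of $F$ determine $F$.

Let $\KK=\FF_q$, and put
\[
n=\lceil\log q\rceil,\qquad N=\frac{m(m+1)}2\,n .
\]
There are $2^{N+O(1)}$ flags, and every panel contains $q+1$ of them.
We call $F$ \emph{typical} if $C(F)\ge N-O(\log n)$; most flags are typical.
For a typical flag we have $C(x_i)\approx N-n$ and $C(F|x_i)\approx n$.
Given a condition $z$, the whole conditional profile of $(x_1,\dots,x_m)$ is determined by the vector
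\[
v(z)=\big(C(F|x_1,z),\ \dots,\ C(F|x_m,z),\ C(F|z)\big).
\]

For $a=(a_1,\dots,a_m)\in[0,n]^m$ we define
\[
\Phi(a)=\sum_I\min\Big\{n,\ \sum_{i\in I}a_i\Big\},
\]
where $I$ runs over the nonempty intervals of $\{1,\dots,m\}$ on which all $a_i$ are \emph{positive}.

\begin{theorem}\label{th:profile}
Let $F$ be a typical flag in $\PP^m$ over a prime field, and let
\[
\mathcal R=\Big\{(a,h)\in[0,n]^m\times\mathbb R\ :\ \Phi(a)\le h\le N-n+\min_i a_i\Big\}.
\]
\begin{itemize}
\item[(i)] For every string $z$, the vector $v(z)$ is within distance $O(\log n)$ of $\mathcal R$.
\item[(ii)] Every point of $\mathcal R$ is within distance $O(\log n)$ of $v(z)$ for some $z$ with $C(z|F)=O(\log n)$.
\end{itemize}
\end{theorem}

If $m\ge2$ and $0<\lambda<1$, then $\Phi(\lambda n,\dots,\lambda n)\ge\lambda N+\Omega(n)$.
So Question~\ref{q:scale} has a negative answer for this tuple and every $\lambda$.
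In high dimension much more is true: to remove a noticeable fraction of the information in $F$, a condition must almost annihilate one of the quantities $C(F|x_i)$.

\begin{corollary}\label{cor:all}
Let $\epsilon\in(0,1]$ and let $F$ be a typical flag in $\PP^m$ over a prime field.
If $C(F|x_i,z)\ge\epsilon\, C(F|x_i)$ for all $i$, then
\[
C(F|z)\ge\Big(1-\frac1{(m+1)\epsilon}\Big)C(F)-O(\log n).
\]
For $\epsilon=1/2$ the least possible value of $C(F|z)$ is $\frac m{m+1}C(F)\pm O(\log n)$.
\end{corollary}

Theorem~\ref{th:profile} rests on a new incidence theorem.
For a nonempty finite set $E$ of flags, let $\pi_i(E)$ be the number of $i$-panels that meet $E$.
We say that $E$ \emph{has degrees} $(\delta_1,\dots,\delta_m)$ if $|E|\ge\delta_i\,\pi_i(E)$ for all $i$.

\begin{theorem}\label{th:flags}
For every $m$ there is a constant $c$ with the following property.
Let $E$ be a set of flags in $\PP^m$ over a field of characteristic $p$, where $p=\infty$ in characteristic zero.
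Let $\Lambda\ge2$ be an integer with $|E|\le2^\Lambda$.
If $E$ has degrees $(\delta_1,\dots,\delta_m)$ with $\Lambda^c\le\delta_i\le p$, then
\[
|E|\ \ge\ \Lambda^{-c}\prod_{1\le i\le j\le m}\min\{p,\ \delta_i\delta_{i+1}\cdots\delta_j\}.
\]
\end{theorem}

Over $\FF_p$ this is sharp, up to the factor $\Lambda^{-c}$ and a constant, for all values of the $\delta_i$ (Lemma~\ref{l:box}).
For $m=2$ it is the planar theorem of \cite{lewko,mx} with a polylogarithmic loss.

To compare with Section~\ref{sec:known}, view the panels as vertices and the flags as edges of an $m$-partite hypergraph.
Over $\FF_p$ all vertices have degree $p+1$. Let $V$ be the number of vertices in one part.

\begin{corollary}\label{cor:hyper}
Fix $m\ge2$ and $\theta\in(0,1)$, and let $K\le V^{1-\theta}$.
A set with at most $K$ vertices in each part spans at most $K\cdot p^{1/(\theta m)+o(1)}$ edges.
\end{corollary}

For $K=\sqrt V$ the average degree is thus at most $p^{2/m+o(1)}$, which is the bound $\delta\ge1/2-2/m$ announced above.
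Over a field of square order $q$, the flags defined over the subfield give degree $\sqrt q+1$ at this scale, whatever the value of $m$.

\subsection{Application: the price of a secret key}

Suppose that $m\ge2$ parties hold $x_1,\dots,x_m$ and want to agree on a secret key by public discussion.
In Section~\ref{sec:ska} we prove that over a prime field, with $c\le(1-\epsilon)n$ bits of communication, the optimal length of the key is
\begin{equation}\label{eq:key}
k(c)=(m-2)\,c+\sum_{\ell=2}^{m-1}(m-\ell)\big(\ell c-(\ell-1)n\big)_+
\end{equation}
up to logarithmic terms.
With $n/2$ bits, for example, the parties can obtain $(m-2)n/2$ secret bits and no more.
Over a field of square order the same communication gives a key that is $(m+1)/2$ times longer.
For two parties, \eqref{eq:key} vanishes, in agreement with a theorem of G\"urp\i nar and Romashchenko \cite{gr}.

\subsection{Techniques}

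We start from Lewko's idea \cite{lewko} of interpolating a polynomial that depends both on a point and on a slope.
Our version exchanges the roles of points and lines, and in the plane we claim no novelty for it.

The difficulty in higher dimension is to find a statement that survives induction.
The lines through a point form a space $\PP^{m-1}$, so information about sets of directions should give information about sets of points.
Cardinality is too crude for this purpose, because the factors in Theorem~\ref{th:flags} reach the ceiling $p$ at different moments.
We carry the entire \emph{Hilbert function} through the induction instead.
Roughly speaking, if the directions at each point look to polynomials like a grid $B_1\times\dots\times B_{m-1}$, and the lines have $M$ points each, then the points look like a grid $M\times MB_1\times\dots\times MB_{m-1}$.

The proof uses generalized Wronskians, as in Roth \cite{roth}, and the Frobenius argument of Hochster and Huneke \cite{hh} for removing multiplicities.
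The extremal examples generalize the grids of Elekes \cite{elekes}.
They are discrete counterparts of the balls that govern the continuous inequalities of Tao and Wright \cite{tw} and Stovall \cite{stovall}.
Amplification of sum--product estimates by increasing the number of outputs is familiar from the condensers of Barak et al.\ \cite{bkssw}; that method does not give exact exponents.
Table~\ref{tab:1} summarizes the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
construction & degree at square-root size & method\\
\hline
random graph \cite{raz} & $q^{o(1)}$ & counting (not explicit)\\
plane, $q$ a square \cite{cmrsv} & $q^{1/2}$ & subfield\\
plane, $q$ prime \cite{sdz,rom} & at most $q^{7/15}$ & point--plane incidences\\
plane, $q$ prime \cite{lewko,mx} & $q^{1/3}$ & polynomial method\\
flags in $\PP^m$, $q$ prime [this paper] & at most $q^{2/m+o(1)}$ & Hilbert functions\\
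\hline
\end{tabular}
\caption{Largest average degree of a set of square-root size, up to constant factors.}
\label{tab:1}
\end{table}

\subsection{Organization}

Section~\ref{sec:poly} contains the algebraic lemmas.
Theorem~\ref{th:flags} is proved in Section~\ref{sec:flags} and Theorem~\ref{th:profile} in Section~\ref{sec:profile}.
Section~\ref{sec:ska} treats secret key agreement.

\subsection{Notation}

\begin{itemize}
\item Logarithms are binary, and $s_+=\max\{s,0\}$.
\item The dimension $m$ is fixed and $n$ is large. Constants in $O(\cdot)$ may depend on $m$ and on the constant in the definition of typicality, but not on the field or on $z$.
\item A description of the field is an implicit condition in all complexities. It can be dropped if, say, $q$ is the least prime above $2^{n-1}$.
\item $A\lep B$ means $A\le B+O(\log n)$, and similarly for $\gep$ and $\eqp$. We use the chain rule $C(x,y|z)\eqp C(x|z)+C(y|x,z)$ without comment.
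\item For a polynomial $g(\xi_1,\dots,\xi_r)$, we write $\deg_i g$ for its degree in $\xi_i$. Its \emph{order} at a point $\sigma$ is the least total degree of a monomial of $g(\sigma+\zeta)$ in the variables $\zeta$.
\end{itemize}

\section{Points, lines, and Hilbert functions}
\label{sec:poly}

In this section $\KK$ is an algebraically closed field of characteristic $p>0$.

For a nonempty finite set $P\subset\KK^s$ and a real $d\ge0$, let $H_P(d)$ be the dimension of the space of functions on $P$ given by polynomials of total degree at most $d$.
This \emph{Hilbert function} is monotone in $P$ and in $d$, and $1\le H_P(d)\le|P|$.
For $P\subset\PP^s$ it has the same value in all affine charts that contain $P$, since it is the rank of evaluation of the forms of degree $\lfloor d\rfloor$.

Fix a monomial order that refines total degree.
A monomial is \emph{standard} for $P$ if it is not the leading monomial of a polynomial vanishing on $P$.
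Divisors of standard monomials are standard, and $H_P(d)$ is the number of standard monomials of degree at most $d$ \cite[Chapter~9]{clo}.
Dividing all exponents by a positive integer $\lambda$ and rounding down, we see that
\begin{equation}\label{eq:doubling}
H_P(\lambda d)\le\lambda^sH_P(d).
\end{equation}

The next two lemmas are versions of known facts \cite{hh,roth}. We prove them in the form that we need.

\begin{lemma}\label{l:root}
Let $f\in\KK[\xi_1,\dots,\xi_r]$ be nonzero and have order at least $\mu>0$ at all points of a set $D\subset\KK^r$.
Then some nonzero polynomial $g$ vanishes on $D$ and satisfies $\deg_ig\le\frac{r+1}{\mu}\deg_if$ for all $i$.
\end{lemma}

\begin{proof}
Let $Q\ge\mu$ be a power of $p$, and let $e=\lceil rQ/\mu\rceil\le(r+1)Q/\mu$. Write
\[
f^e=\sum_{\beta\in\{0,\dots,Q-1\}^r}\xi^\beta\,G_\beta(\xi_1^Q,\dots,\xi_r^Q).
\]
At a point $\sigma\in D$ the order of $f^e$ is at least $rQ$.
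Hence $f^e$ lies in the ideal generated by the polynomials $(\xi_i-\sigma_i)^Q=\xi_i^Q-\sigma_i^Q$.
The monomials $\xi^\beta$ in the sum form a basis modulo this ideal, so $G_\beta(\sigma_1^Q,\dots,\sigma_r^Q)=0$ for all $\beta$.
Choose $\beta$ with $G_\beta\ne0$.
Taking $Q$-th roots of its coefficients, we get a polynomial $g$ with $g^Q=G_\beta(\xi_1^Q,\dots,\xi_r^Q)$.
It vanishes on $D$, and $Q\deg_ig\le e\deg_if$.
\end{proof}

\begin{lemma}\label{l:wronski}
Let $\mathcal U\subset\KK[\xi_1,\dots,\xi_r]$ be a linear space of dimension $s\ge1$ whose elements satisfy $\deg_i<d_i\le p$ for all $i$.
There is a nonzero polynomial $W$ with $\deg_iW<sd_i$ and the following property.
If a nonzero element of $\mathcal U$ has order at least $\mu$ at a point, then $W$ has order at least $\mu-s+1$ at that point.
\end{lemma}

\begin{proof}
Let $U=(U_1,\dots,U_s)$ be a basis of $\mathcal U$.
Let $L_j$ be the span, over the field $\KK(\xi)$, of the vectors $\partial^\kappa U$ with $|\kappa|\le j$.
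If $L_j=L_{j+1}$, then $L_j$ is closed under differentiation and the chain is constant from then on.

The chain reaches $\KK(\xi)^s$.
Indeed, if all $\kappa_i<p$, then $\partial^\kappa U(0)$ is a nonzero multiple of the vector of coefficients of $\xi^\kappa$.
These coefficient vectors span $\KK^s$, so some $s\times s$ minor of the derivatives is nonzero.
Since $\dim L_0=1$, we get $L_{s-1}=\KK(\xi)^s$.

We can therefore choose $\kappa^1,\dots,\kappa^s$ with $|\kappa^j|\le s-1$ such that $W=\det(\partial^{\kappa^j}U_l)_{j,l}\ne0$.
A change of basis multiplies $W$ by a nonzero constant.
So we may assume that the given element of $\mathcal U$ is $U_1$, and expansion along its column gives the bound on the order.
\end{proof}

Now let $m=r+1\ge2$, and write points of $\KK^m$ as $(t,u)$ with $u\in\KK^r$.
The line $u=\omega+t\sigma$ has \emph{slope} $\sigma\in\KK^r$.
The following lemma says that if a set has a small Hilbert function, then the slopes of the rich lines through one of its points satisfy an equation of low degree.

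\begin{lemma}\label{l:main}
Let $P\subset\KK^m$ be finite and nonempty.
Let $M,d_1,\dots,d_r$ be integers with $2m\le M\le p$ and $1\le d_i\le p$, and suppose that
\[
H_P(M+d_1+\dots+d_r)\le2^{-r}Md_1\cdots d_r .
\]
Then there are a point $y\in P$, an affine hyperplane $\Pi\subset\KK^r$, and a nonzero polynomial $g$ with
\[
\deg_ig<2m^2d_i/M\qquad(i=1,\dots,r)
\]
such that $g(\sigma)=0$ whenever $\sigma\notin\Pi$ and the line of slope $\sigma$ through $y$ contains at least $2M$ points of $P$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Interpolation.}
Let $\mathcal S\subset\KK[t,u,\xi]$ be spanned by the polynomials
\begin{equation}\label{eq:basis}
t^\alpha\prod_{i=1}^r\xi_i^{\beta_i}(u_i-t\xi_i)^{\gamma_i},\qquad\alpha<M,\quad\beta_i+\gamma_i<d_i .
\end{equation}
They are distinct monomials in the coordinates $t,\xi,u-t\xi$. Hence
\[
\dim\mathcal S=M\prod_i\frac{d_i(d_i+1)}2>2^{-r}M\prod_id_i^2 .
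\]
Differentiating \eqref{eq:basis} shows that $\mathcal S$ is closed under $\partial/\partial t$ and all $\partial/\partial u_i$.

An element $S\in\mathcal S$ has degree less than $d_i$ in $\xi_i$.
The coefficient of each of the $\prod_id_i$ possible monomials in $\xi$ is a polynomial in $(t,u)$ of degree less than $M+\sum_id_i$.
Thus the requirement
\begin{equation}\label{eq:vanish}
S(y,\xi)\equiv0\quad\text{for all }y\in P
\end{equation}
amounts to at most $H_P(M+\sum_id_i)\prod_id_i<\dim\mathcal S$ linear conditions.
Choose a nonzero $S\in\mathcal S$ that satisfies \eqref{eq:vanish} and has the least possible total degree in $(t,u)$.

\smallskip\noindent
\textbf{Step 2: A point where $S$ vanishes simply.}
We claim that for some $y\in P$ the polynomials
\[
T_0(\xi)=\frac{\partial S}{\partial t}(y,\xi),\qquad T_i(\xi)=\frac{\partial S}{\partial u_i}(y,\xi)\quad(i=1,\dots,r)
\]
are not all zero.
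Otherwise these derivatives of $S$ satisfy \eqref{eq:vanish}, so they are identically zero by minimality.
The degree of $S$ in $u_i$ is less than $p$, so $S$ does not depend on $u$.
Then only the terms \eqref{eq:basis} with $\gamma=0$ occur in $S$, and its degree in $t$ is less than $M\le p$.
Hence $S$ does not depend on $t$ either.
Now \eqref{eq:vanish} gives $S=0$, a contradiction. Fix a point $y$ as claimed.

\smallskip\noindent
\textbf{Step 3: Rich lines give zeros of high order.}
Let the line $u=\omega+t\sigma$ pass through $y$ and contain at least $2M$ points of $P$. Put
\[
R(t,\zeta)=S(t,\ \omega+t\sigma,\ \sigma+\zeta).
\]
This substitution turns \eqref{eq:basis} into $t^\alpha\prod_i(\sigma_i+\zeta_i)^{\beta_i}(\omega_i-t\zeta_i)^{\gamma_i}$.
So the coefficient of $\zeta^\kappa$ in $R$ is a polynomial in $t$ of degree less than $M+|\kappa|$.
By \eqref{eq:vanish} it has at least $2M$ roots, and it is therefore zero when $|\kappa|\le M$.
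Differentiating $R$ in $t$ and evaluating at $y$, we find that
\begin{equation}\label{eq:combination}
T_0+\sigma_1T_1+\dots+\sigma_rT_r
\end{equation}
is zero or has order greater than $M$ at $\sigma$.

\smallskip\noindent
\textbf{Step 4: Elimination.}
The set of all $\sigma$ for which \eqref{eq:combination} is the zero polynomial is empty or is a proper affine subspace.
Let $\Pi$ be a hyperplane containing it.
Apply Lemma~\ref{l:wronski} to the span of $T_0,\dots,T_r$, which has dimension between $1$ and $m$.
We obtain $W\ne0$ with $\deg_iW<md_i$.
Its order is at least $M-m+2\ge M/2$ at each slope $\sigma\notin\Pi$ from Step~3.
Lemma~\ref{l:root} with $\mu=M/2$ gives the required $g$.
\end{proof}

\section{An incidence theorem for flags}
\label{sec:flags}

\subsection{Two combinatorial lemmas}

For a set $E$ of flags, let $P(E)=\{F_1:F\in E\}$ be its set of points.
For $y\in P(E)$, let $E_y$ be the set of flags in $E$ with $F_1=y$.
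Passing to the quotient by $y$, we regard $E_y$ as a set of flags in $\PP^{m-1}$.
The points of these flags are lines through $y$.

\begin{lemma}\label{l:regular}
Let $m\ge2$. Every set with degrees $(\delta_1,\dots,\delta_m)$ has a nonempty subset $E$ such that:
\begin{itemize}
\item[(a)] each $i$-panel that meets $E$ contains at least $\delta_i/2m$ flags of $E$;
\item[(b)] if $y\in P(E)$, $\eta>0$, and $E'\subset E_y$ has at least $\eta|E_y|$ elements, then $E'$ has degrees $(\eta\delta_2/2m,\dots,\eta\delta_m/2m)$ in $\PP^{m-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
While some panel violates (a), delete all its flags.
Each panel is emptied at most once, so at most half of the flags are deleted.
This gives (a).
For $i\ge2$, all flags in an $i$-panel have the same point.
Hence $E_y$, and also $E'$, meets at most $2m|E_y|/\delta_i$ such panels. This gives (b).
\end{proof}

\begin{lemma}\label{l:span}
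If a set $E$ of flags in $\PP^r$ has degrees $(\delta_1,\dots,\delta_r)$ with all $\delta_i>r$, then $P(E)$ is not contained in a hyperplane.
\end{lemma}

\begin{proof}
Repeatedly delete a flag that is alone in one of its panels.
Since $|E|>\sum_i\pi_i(E)$, some flags remain.
For a remaining flag $F$ and each $j\le r$, there is another remaining flag $F'$ in the same $j$-panel, and $F_{j+1}=F_j+F'_j$.
Here $F_{r+1}$ is the whole space.
By induction on $j$, a subspace that contains all the points contains every $F_j$, including $F_{r+1}$.
\end{proof}

\subsection{The Hilbert function of the set of points}

\begin{proposition}\label{p:hilbert}
For every $m$ there is a constant $c_m$ with the following property.
Let $E$ be a set of flags in $\PP^m$ over an algebraically closed field of characteristic $p>0$, and let $\Lambda\ge2$ be an integer with $|E|\le2^\Lambda$.
If $E$ has degrees $(\delta_1,\dots,\delta_m)$ with $\Lambda^{c_m}\le\delta_i\le p$, then for all real $d\in[1,p]$,
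\[
H_{P(E)}(d)\ge\Lambda^{-c_m}\prod_{j=1}^m\min\{d,\ \delta_1\cdots\delta_j\}.
\]
\end{proposition}

\begin{proof}
For $m=1$ we have at least $\delta_1$ points on a line, and $H_{P(E)}(d)=\min\{\lfloor d\rfloor+1,|E|\}$.

Let $m=r+1\ge2$ and assume the claim for $r$.
We write $A\gtrsim B$ if $A\ge\Lambda^{-s}B$ for some $s$ that depends only on $m$ and $c_r$.
The constant $c_m$ is chosen at the end.

Call a vector $B=(B_1,\dots,B_r)$ with entries in $\{1,2,4,\dots,2^\Lambda\}$ a \emph{box}.
There are $J=(\Lambda+1)^r\le\Lambda^{2r}$ boxes. Put
\[
\eta=\frac1{4J},\qquad M=\Big\lfloor\frac{\min\{d,\delta_1\}}{16mJ^2}\Big\rfloor .
\]
Taking $c_m$ large, we may assume that all $\delta_i$ exceed both $32m^3J^2$ and $4m\Lambda^{c_r}$.
If $d<32m^3J^2$, then $H_{P(E)}(d)\ge1\gtrsim d^m$ and we are done.
So assume the opposite. Then $2m^2\le M\le d$, and the number $e=d/M$ lies in $[1,p]$.

Replace $E$ by the subset from Lemma~\ref{l:regular}, and put $P=P(E)$.
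Choose an affine chart that contains $P$, and coordinates $(t,u)$ in which $t$ is injective on $P$.
The line $F_2$ of each $F\in E$ contains at least two points of $P$, so it has a slope. We call it the slope of $F$.
For each $y$, the slope is an affine chart on the space $\PP^r$ of lines through $y$.

\smallskip\noindent
\textbf{Step 1: A box at every point.}
Call a box $B$ \emph{resistant} at $y\in P$ if no nonzero polynomial $g$ with $\deg_ig<B_i$ for all $i$ vanishes at the slopes of at least $(1-2\eta)|E_y|$ flags of $E_y$.
We claim that every $y$ has a resistant box with
\begin{equation}\label{eq:volume}
B_i\le e+1\ \text{ for all }i,\qquad B_1\cdots B_r\gtrsim\prod_{j=2}^m\min\{e,\ \delta_2\cdots\delta_j\}.
\end{equation}

For each box $B$ that is not resistant at $y$, choose a polynomial $g_B$ that witnesses this.
Let $E'$ consist of the flags of $E_y$ whose slope is a zero of all these polynomials, and let $D$ be the set of their slopes.
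We have $|E'|\ge(1-2\eta J)|E_y|=|E_y|/2$.
By Lemma~\ref{l:regular}(b) and the induction hypothesis,
\[
H_D(e)\gtrsim\prod_{j=2}^m\min\{e,\ \delta_2\cdots\delta_j\}.
\]
To each standard monomial $\xi^\beta$ of $D$ of degree at most $e$, assign the box $B$ with $B_i\le\beta_i+1<2B_i$.
This box is resistant: otherwise the leading monomial of $g_B$ would divide $\xi^\beta$ and would be standard, although $g_B$ vanishes on $D$.
A box $B$ is assigned to at most $B_1\cdots B_r$ monomials.
So one of the assigned boxes has $B_1\cdots B_r\ge H_D(e)/J$, which proves \eqref{eq:volume}.

\smallskip\noindent
\textbf{Step 2: The same box at all points.}
By the pigeonhole principle there are a box $B$ satisfying \eqref{eq:volume} and a set $P'\subset P$ such that $B$ is resistant at all points of $P'$ and $\sum_{y\in P'}|E_y|\ge|E|/J$.

We now shrink $P'$.
Call a line \emph{poor} if it contains fewer than $2M$ points of the current set $P'$.
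Suppose that for some $y\in P'$ more than $\eta|E_y|$ flags of $E_y$ have a poor line.
Then mark these flags and delete $y$ from $P'$. Repeat this as long as possible.

Once a line becomes poor, fewer than $2M$ of its points remain to be deleted.
The flags in a $1$-panel have the same line and different points, so fewer than $2M$ of them are ever marked.
By Lemma~\ref{l:regular}(a), the set $E$ meets at most $2m|E|/\delta_1$ such panels.
Thus the sum of $|E_y|$ over the deleted points is less than
\[
\frac1\eta\cdot2M\cdot\frac{2m|E|}{\delta_1}=\frac{16mJM}{\delta_1}\,|E|\le\frac{|E|}J .
\]
The process therefore stops with a nonempty set $P'$.
At each of its points $y$, at most $\eta|E_y|$ flags have a poor line.

\smallskip\noindent
\textbf{Step 3: From slopes to points.}
Put $d_i=\lfloor MB_i/2m^2\rfloor$.
Then $d_i\ge1$, so $d_i\ge MB_i/4m^2$. Also $d_i\le M(e+1)/8\le d\le p$.
We claim that
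\begin{equation}\label{eq:large}
H_{P'}(M+d_1+\dots+d_r)>2^{-r}Md_1\cdots d_r .
\end{equation}
If not, Lemma~\ref{l:main} gives a point $y\in P'$, a hyperplane $\Pi$, and a nonzero $g$ with $\deg_ig<B_i$.
This $g$ vanishes at the slope of every flag of $E_y$ whose line is not poor and whose slope is outside $\Pi$.
Since $\eta\delta_i/2m>r$, Lemmas~\ref{l:regular}(b) and~\ref{l:span} show that fewer than $\eta|E_y|$ flags of $E_y$ have a slope in $\Pi$.
So $g$ vanishes at the slopes of at least $(1-2\eta)|E_y|$ flags.
This is impossible, because $B$ is resistant at $y$.

The argument of $H_{P'}$ in \eqref{eq:large} is at most $md$.
By \eqref{eq:doubling}, \eqref{eq:large} and \eqref{eq:volume},
\[
H_P(d)\ge m^{-m}H_{P'}(md)\gtrsim M^mB_1\cdots B_r\gtrsim M\prod_{j=2}^m\min\{d,\ M\delta_2\cdots\delta_j\}.
\]
Since $M\gtrsim\min\{d,\delta_1\}$, the last expression is $\gtrsim\prod_{j=1}^m\min\{d,\delta_1\cdots\delta_j\}$.
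It remains to take $c_m$ larger than all the exponents that have occurred.
\end{proof}

\subsection{Counting flags}

\begin{proof}[Proof of Theorem~\ref{th:flags}]
First let $p$ be finite. We may extend the field to its algebraic closure.
The case $m=1$ is immediate.
For $m\ge2$, replace $E$ by the subset from Lemma~\ref{l:regular}, which has degrees $\delta_i/2m$.
Proposition~\ref{p:hilbert} with $d=p$ gives
\[
|P(E)|\ge H_{P(E)}(p)\ge\Lambda^{-O(1)}\prod_{j=1}^m\min\{p,\ \delta_1\cdots\delta_j\}.
\]
By Lemma~\ref{l:regular}(b) and induction on $m$, every $y\in P(E)$ satisfies
\[
|E_y|\ge\Lambda^{-O(1)}\prod_{2\le i\le j\le m}\min\{p,\ \delta_i\cdots\delta_j\}.
\]
Multiplying the two bounds proves the theorem.

In characteristic zero, choose bases of all the subspaces that occur in $E$.
Their coordinates generate a finitely generated ring.
Invert all nonzero minors of the matrix formed by these vectors, and all primes up to $\delta_1\cdots\delta_m$.
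Reduction modulo a maximal ideal gives a configuration with the same incidences over a finite field of characteristic greater than $\delta_1\cdots\delta_m$.
The first case applies to it.
\end{proof}

We will use the following estimate twice.
There are at most $m$ intervals of each length $\ell$, so for $\alpha\in(0,1]$,
\begin{equation}\label{eq:deficit}
\sum_{1\le i\le j\le m}\min\{1,(j-i+1)\alpha\}\ \ge\ \frac{m(m+1)}2-m\sum_{\ell\ge1}(1-\ell\alpha)_+\ \ge\ \frac{m(m+1)}2-\frac m{2\alpha}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
Let $E$ be the set of spanned edges, and put $s=m(m+1)/2$. Then $V=\Theta(p^{s-1})$ and $|E|\le K(p+1)$.
Suppose that $|E|\ge Kp^\alpha$ for a fixed $\alpha\in(0,1]$ and arbitrarily large $p$.
Then $E$ has degrees $(p^\alpha,\dots,p^\alpha)$.
Theorem~\ref{th:flags} and \eqref{eq:deficit} give
\[
s-\frac m{2\alpha}-o(1)\le\log_p|E|\le(1-\theta)(s-1)+1+o(1).
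\]
Hence $m/2\alpha\ge\theta(s-1)\ge\theta m^2/2$, that is, $\alpha\le1/(\theta m)$.
\end{proof}

\section{The extension profile of a typical flag}
\label{sec:profile}

\subsection{The constraints}

\begin{proof}[Proof of Theorem~\ref{th:profile}(i)]
Let $h=C(F|z)$, and let $\kappa$ be a large constant.
Put $a_i=0$ if $C(F|x_i,z)<\kappa\log n$, and $a_i=\min\{n,C(F|x_i,z)\}$ otherwise.
Then $a_i\eqp C(F|x_i,z)$, and so
\[
h-a_i\eqp C(x_i|z)\lep N-n .
\]
This is the upper bound on $h$.
The interval allowed for $h$ in $\mathcal R$ is never empty, since $\{i\}$ contributes $a_i$ to $\Phi(a)$ and every other interval contributes at most $n$.
It remains to show that $h\gep\Phi(a)$.

Let $I=\{j,\dots,l\}$ be a maximal interval on which the $a_i$ are positive.
Let $w$ consist of $z$ and all $F_i$ with $i\notin I$.
Given $w$, we regard $G=(F_j,\dots,F_l)$ as a flag in the quotient $F_{l+1}/F_{j-1}$, where $F_0=0$ and $F_{m+1}$ is the whole space.
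Denote its panels by $y_i$, $i\in I$. Then $C(G|y_i,w)=C(F|x_i,z)+O(1)$.

Let $E$ be the set of flags $G'$ in this quotient, with panels $y'_i$, such that
\[
C(G'|w)\le C(G|w)\quad\text{and}\quad C(y_i'|w)\le C(y_i|w)\ \text{ for all }i\in I .
\]
Counting programs gives $\log|E|\le C(G|w)+1$ and $\log\pi_i(E)\le C(y_i|w)+1$.
The set $E$ contains $G$ and can be enumerated from $w$ and $O(\log n)$ further bits, so $\log|E|\gep C(G|w)$.
By the chain rule, $E$ has degrees $\delta_i=2^{a_i-\kappa'\log n}\le p$, where the constant $\kappa'$ does not depend on $\kappa$.
If $\kappa$ is large enough, Theorem~\ref{th:flags} applies with $\Lambda=O(n)$ and yields
\[
C(G|w)\gep\sum_{I'\subset I}\min\Big\{n,\ \sum_{i\in I'}a_i\Big\},
\]
where $I'$ runs over the subintervals of $I$.
Finally, the chain rule shows that $C(F|z)$ is at least the sum of the quantities $C(G|w)$ over all maximal intervals $I$, up to $O(\log n)$.
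Thus $h\gep\Phi(a)$.
\end{proof}

\subsection{Matching constructions}

We first construct the extremal sets of flags.

\begin{lemma}\label{l:box}
For all integers $a_1,\dots,a_m\in[0,n]$ there is an explicit set $E$ of flags over $\FF_p$ such that $|E|=\Theta(2^{\Phi(a)})$, each $i$-panel contains at most $2^{a_i}$ flags of $E$, and $\pi_i(E)=O(2^{\Phi(a)-a_i})$.
\end{lemma}

\begin{proof}
A lower triangular matrix $g$ of size $m+1$ with ones on the diagonal defines a flag, in which $F_j$ is spanned by the first $j$ columns.
Different matrices give different flags.
Two such flags have the same $i$-panel exactly when one matrix is obtained from the other by adding a multiple of column $i+1$ to column $i$.

For $i\le j$, put $L_{i,j}=2^{a_i+\dots+a_j}$ if $a_i,\dots,a_j$ are all positive, and $L_{i,j}=1$ otherwise.
Let $E$ be given by the integer matrices with $0\le g_{j+1,i}<L_{i,j}$, reduced modulo $p$.
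Define $E^+$ in the same way with the bounds $2L_{i,j}$.
Both sets have size $\Theta(2^{\Phi(a)})$.

The flags of $E$ in one $i$-panel differ in the entry $g_{i+1,i}$, so there are at most $2^{a_i}$ of them.
Now take a matrix from $E$ and add $s$ times column $i+1$ to column $i$, where $0\le s<2^{a_i}$.
The entry $g_{j+1,i}$ grows by less than $L_{i,j}$, so the result lies in $E^+$.
Thus each $i$-panel that meets $E$ contains at least $\min\{p,2^{a_i}\}$ flags of $E^+$.
This gives the bound on $\pi_i(E)$.
\end{proof}

Next we cover all flags by random images of such a set, as is done for the plane in \cite{rom}.
We also need to control the overlaps. The lemma holds over any finite field.

\begin{lemma}\label{l:cover}
Let $E$ be a set of flags in $\PP^m$ over $\FF_q$, and let $\phi,a_1,\dots,a_m,h$ be integers.
Suppose that $|E|=\Theta(2^\phi)$, that $\pi_i(E)=O(2^{\phi-a_i})$ for all $i$, and that $\phi\le h\le N-n+\min_ia_i\le N$.
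Then there is a table with $O(n2^{N-h})$ rows and $2^{h-\phi}$ columns, whose entries are images of $E$ under invertible linear maps, such that:
\begin{itemize}
\item[(a)] every flag belongs to some entry;
\item[(b)] every panel meets $O(n)$ entries in each row.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the maps uniformly and independently.
The linear group is transitive on flags, so a given flag belongs to a given entry with probability $\Theta(2^{\phi-N})$.
With $\kappa n2^{N-h}$ rows, it is missed by all entries with probability $2^{-\Omega(\kappa n)}$.

A given $i$-panel meets a given entry with probability $O(2^{\phi-a_i-(N-n)})$.
The expected number of entries that it meets in one row is $O(2^{h-a_i-(N-n)})=O(1)$.
The probability that it meets at least $n$ of them is at most $2^{O(n)}/n!$.

There are $2^{O(n)}$ flags, panels and rows.
For a large constant $\kappa$ and large $n$, the union bound gives both properties.
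\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:profile}(ii)]
Round the $a_i$ up to integers. This keeps the set of positive coordinates and changes $\Phi(a)$ by $O(1)$.
So we may assume that $(a,h)$ is an integer point of $\mathcal R$.
Take $E$ from Lemma~\ref{l:box} and a table from Lemma~\ref{l:cover} with $\phi=\Phi(a)$.
The first suitable table found by exhaustive search has complexity $O(\log n)$.

Let $z$ be the number of the first row with an entry that contains $F$. Then $C(z|F)\eqp0$.
A row contains $O(2^h)$ flags and meets $O(2^{h-a_i})$ $i$-panels.
By (b), each of these panels contains $O(n2^{a_i})$ flags of the row. Therefore
\[
C(z)\lep N-h,\qquad C(F|z)\lep h,\qquad C(x_i|z)\lep h-a_i,\qquad C(F|x_i,z)\lep a_i .
\]
Since $C(F)\eqp N$, the first two inequalities give $C(F|z)\eqp h$.
The last two then give $C(F|x_i,z)\eqp a_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
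On vectors with positive coordinates, $\Phi$ is monotone and Lipschitz.
So Theorem~\ref{th:profile} shows that the least possible value of $C(F|z)$ is $\Phi(\epsilon n,\dots,\epsilon n)\pm O(\log n)$.
By \eqref{eq:deficit}, $\Phi(\epsilon n,\dots,\epsilon n)\ge N-mn/2\epsilon$.
For $\epsilon=1/2$ only the $m$ intervals of length one contribute less than $n$, and the value is $N-mn/2$.
\end{proof}

\section{Secret key agreement}
\label{sec:ska}

Let $m\ge2$, let $F$ be a typical flag, and give the panel $x_i$ to party $i$.
We use the algorithmic model of key agreement \cite{rz,gr}, with deterministic protocols.
The parties write bits on a public board.
The bits written so far determine whether the protocol stops and, if not, who speaks next.
The speaker's bit depends on its input and on the board.
All these rules are total computable functions, which may use the field and $O(\log n)$ bits of public parameters.

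At the end, each party computes a string from its input and the transcript $t$.
The parties \emph{agree on a secret key} $w$ if they all obtain $w$ and $C(w|t)\gep|w|$.
Recall the function $k(c)$ from \eqref{eq:key}. It is nondecreasing, and it can be rewritten as
\begin{equation}\label{eq:key2}
k(c)=\sum_{\ell=1}^{m-1}(m-\ell)\big(n-\ell(n-c)\big)_+-c .
\end{equation}

\subsection{Prime fields: the upper bound}

Inequalities of the following kind are standard in this subject \cite{cn,rz}. We include a short proof for our inputs.

\begin{lemma}\label{l:transcript}
If $|t|=O(n)$, then $\sum_iC(t|x_i)\lep(m-1)\,C(t)$.
\end{lemma}

\begin{proof}
For a complete transcript $t'$, let $X_i(t')$ be the set of $i$-panels that are consistent with the bits written by party $i$ in $t'$.
The products $\prod_iX_i(t')$ are disjoint for different $t'$, as one sees by looking at the first bit where two transcripts differ.
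So for each $s$ there are $O(2^{m(N-n)-s})$ transcripts whose product has size at least $2^s$, and they can be enumerated.
Since $\log|X_i(t)|\gep C(x_i|t)$, we obtain
\[
C(t)\lep m(N-n)-\sum_iC(x_i|t).
\]
Now substitute $C(x_i|t)\eqp N-n+C(t|x_i)-C(t)$.
\end{proof}

\begin{theorem}\label{th:negative}
Let the field be prime, let $\epsilon>0$ be fixed, and let $0\le c\le(1-\epsilon)n$.
If the parties agree on a secret key $w$ with $|t|\lep c$, then $|w|\lep k(c)$.
\end{theorem}

\begin{proof}
Put $z=(t,w)$, $\tau=C(t)$ and $b_i=C(t|x_i)$.
The string $z$ can be computed from $F$, and $w$ can be computed from $x_i$ and $t$. Hence
\[
C(F|z)\lep N-\tau-|w|,\qquad C(F|x_i,z)\eqp n-b_i .
\]
After changing $\tau$ and the $b_i$ by $O(\log n)$, we may assume by Lemma~\ref{l:transcript} that $0\le b_i\le\tau\le c$ and $\sum_ib_i\le(m-1)\tau$.
All the numbers $n-b_i$ are at least $\epsilon n$, so Theorem~\ref{th:profile} gives
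\[
|w|\lep N-\Phi(n-b_1,\dots,n-b_m)-\tau .
\]

Let $a^{(j)}$ be the vector with $n$ in position $j$ and $n-\tau$ elsewhere.
The numbers $\tau-b_i$ are nonnegative and their sum is at least $\tau$.
So $(n-b_1,\dots,n-b_m)$ dominates a convex combination of the $a^{(j)}$.
On positive vectors $\Phi$ is monotone and concave, and therefore $\Phi(n-b_1,\dots,n-b_m)\ge\Phi(a^{(j)})$ for some $j$.

An interval that contains $j$ contributes $n$ to $\Phi(a^{(j)})$, and at most $m-\ell$ intervals of length $\ell$ avoid $j$.
By \eqref{eq:key2}, $N-\Phi(a^{(j)})-\tau\le k(\tau)\le k(c)$.
\end{proof}

\subsection{A matching protocol, and fields with a subfield}

\begin{theorem}\label{th:positive}
There are protocols, in which only party~$1$ speaks, with the following performance on all typical flags.
\begin{itemize}
\item[(i)] Over a prime field, for every integer $c\in[0,n)$, the communication is $c+O(\log n)$ and the key has length $k(c)$.
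\item[(ii)] Over a field of square order, the communication is $n/2+O(\log n)$ and the key has length $\frac{m+1}2\,k(n/2)\pm O(1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a coordinate hyperplane $\Pi$.
Only a fraction $O(1/q)$ of the flags have $F_1\subset\Pi$, so a typical flag does not.
Then
\[
G=(F_2\cap\Pi,\ \dots,\ F_m\cap\Pi)
\]
is a flag in $\Pi\cong\PP^{m-1}$, and $F$ is determined by $G$ and $F_1$.
Party~$1$ knows $G$. Every other party knows one of its panels.
Let $N'=N-mn$ be the value of $N$ in dimension $m-1$.

In case (i), let $E$ be the set from Lemma~\ref{l:box} in dimension $m-1$, with all parameters equal to $n-c$.
Let $\phi$ be the corresponding value of $\Phi$.
By \eqref{eq:key2}, $N'-c-\phi=k(c)$.

In case (ii), let $c=\lceil n/2\rceil$, let $E$ be the set of flags in $\Pi$ defined over the subfield of order $\sqrt q$, and let $\phi=(n-c)m(m-1)/2$. Then
\[
N'-c-\phi=\frac{(m+1)(m-2)}4\,n\pm O(1)=\frac{m+1}2\,k(n/2)\pm O(1).
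\]

In both cases Lemma~\ref{l:cover} applies in $\Pi$, with $a_i=n-c$ and $h=N'-c$.
It gives a table with $O(n2^c)$ rows and $2^{N'-c-\phi}$ columns, which all parties find by exhaustive search.
Party~$1$ selects an entry that contains $G$ and announces its row.
For each other party, it also announces the position of this entry among the $O(n)$ entries of the row that meet that party's panel of $G$.
This takes $c+O(\log n)$ bits, after which everybody knows the entry.
The key $w$ is the number of its column, written with $N'-c-\phi$ bits.

The flag $F$ is determined by $t$, $w$, the position of $G$ in the entry, and the point $F_1$. Hence
\[
N\lep c+C(w|t)+\phi+mn ,
\]
which says that $C(w|t)\gep|w|$.
\end{proof}

\section{Conclusion}

Flags over prime fields give explicit tuples of every length whose extension profile is known exactly.
Their resistance to scaling grows without bound with the length, and the exponent $\delta$ of Section~\ref{sec:known} tends to the value $1/2$ attained by random graphs.

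The number of strings has to grow for this.
For pairs, the problem posed in \cite{rom} remains open: we know no explicit bipartite graph with the parameters of a projective plane and $\delta>1/6$.
Our results also do not settle the other question emphasized in \cite{rom}, whether a scaled complexity profile can always be realized by some unrelated tuple.

On the combinatorial side, it would be interesting to remove the polylogarithmic factor from Theorem~\ref{th:flags}, and to find its analogues for orthogonal and symplectic flags.

\end{document}
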